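\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\zz}{{\mathbb Z}}
\newcommand{\zq}{{\mathbb Q}}
\newcommand{\ff}{{\mathbb F}}
\newcommand{\Ga}{{\mathbb G}_a}
\newcommand{\G}{{\mathcal G}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\fG}{{\mathfrak G}}
\newcommand{\fM}{{\mathfrak M}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\h}{{\mathfrak h}}
\newcommand{\fl}{{\mathfrak l}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\n}{{\mathfrak n}}
\newcommand{\fu}{{\mathfrak u}}
\newcommand{\bH}{{\mathbf H}}
\newcommand{\ra}{\rightarrow}
\newcommand{\lra}{\longrightarrow}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ord}{\operatorname{ord}}

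\begin{document}

\title[Relative Completions of Simple Groups]{Relative Completions of Simple Groups over $\zz[t]$ and $\zz[t,t^{-1}]$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20G35, 20H05; Secondary 19C09, 20E42}

\begin{abstract}
Let $G$ be an absolutely almost simple group over $\zq$ with an arbitrary integral structure. We show that $G(\zq[[T]])$ is the relative completion of $G(\zz[t])$ if and only if $G$ has $\zq$-rank at least two. For simply connected $G$ of such rank, the completion of $G(\zz[t,t^{-1}])$ is the product of $G(\zq[[T]])$ with a vector group, whose dimension we compute from the bad fibres. We also describe the completion over any finitely generated torsion-free ring.
\end{abstract}

\maketitle

The completion of a group $\Gamma$ relative to a Zariski dense representation $\rho:\Gamma\ra G(\zq)$ is the universal extension of $G$ by a prounipotent group to which $\rho$ lifts. The notion is due to Deligne and was developed by Hain \cite{hain}. Knudson \cite{knudson} proved that for $n\ge3$ both $SL_n(\zz[t])$ and $SL_n(\zz[t,t^{-1}])$ have completion $SL_n(\zq[[T]])$, and that this fails for $n=2$. He predicted that the result would extend to every simple group of large enough rank. In this paper we settle that question.

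Let $G$ be a connected, absolutely almost simple group over $\zq$, and fix any embedding $G\subset SL_n$. For a torsion-free commutative ring $R$ put $G(R)=G(R\otimes\zq)\cap SL_n(R)$. These are the $R$-points of the closure $\fG$ of $G$ in $SL_{n,\zz}$, and every flat affine model of $G$ of finite type arises in this way. We assume that $G(\zz)$ is Zariski dense, which is automatic if $G$ is isotropic. Completions are taken relative to $t\mapsto0$ for $\zz[t]$ and to $t\mapsto 1$ for $\zz[t,t^{-1}]$.

\medskip
\noindent{\bf Theorem A.} {\em The map $G(\zz[t])\ra G(\zq[[T]])$, $t\mapsto T$, is the relative completion if and only if the $\zq$-rank of $G$ is at least $2$. If the $\zq$-rank is $1$, then $H^1(G(\zz[t]),\zq)$ is infinite dimensional.}
\medskip

Thus large absolute rank, or even large real rank, is not enough. The groups $SL_2(D)$, with $D$ a central division algebra over $\zq$, are counterexamples.

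For Laurent polynomials the answer depends on the model. Replacing $\fG$ by its group smoothening changes neither $G(\zz[t])$ nor $G(\zz[t,t^{-1}])$ \cite[\S7.1, Thm.~5]{blr}, so we may assume that $\fG$ is smooth. Let $\Xi_p$ be the group of $\ff_p$-rational characters of the identity component of $\fG_{\ff_p}$. It vanishes at primes of good reduction. Put
$$r=\sum_p\operatorname{rank}\,\Xi_p^{\fG(\ff_p)}.$$

\medskip
\noindent{\bf Theorem B.} {\em Let $G$ be simply connected. If its $\zq$-rank is at least $2$, then the relative completion of $G(\zz[t,t^{-1}])$ is $G(\zq[[T]])\times\Ga^r$, the map to the first factor being $t\mapsto1+T$. Every such $G$ of $\zq$-rank $1$ has a smooth model for which this conclusion fails.}
\medskip

So Knudson's theorem holds, over both rings, for every simply connected Chevalley group of rank at least $2$. But for the subgroup of $SL_n(\zz[t,t^{-1}])$, $n\ge3$, that is upper triangular modulo $p$, we have $r=n-1$.

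Both results start from a description of the completion over a general ring (Theorem \ref{general}). It has the following consequence in several variables.

\medskip
\noindent{\bf Theorem C.} {\em Let $\fG$ be a simply connected Chevalley group of rank at least $2$ and let $\widehat B=\zq[[T_1,\dots,T_d]]$. The completion of $G(\zz[t_1,\dots,t_d])$ relative to $t_i\mapsto0$ is the universal central extension of the proalgebraic group $G(\widehat B)$. Its kernel is the space of formal $1$-forms modulo exact forms, which is infinite dimensional for $d\ge2$.}
\medskip

The closest earlier work after \cite{knudson} is that of I.~Rapinchuk \cite{rap1,rap2}. He describes all representations in characteristic zero of the elementary subgroup of a Chevalley group of rank at least $2$, over rings whose tangent spaces have dimension at most one. He assumes that $2$ is invertible unless the root system is simply laced, and that $3$ is invertible in type $G_2$. Over $\zz[t]$ this covers the split types $A$, $D$ and $E$. He also observes that $G(A)$ has nontrivial central extensions when the algebra $A$ needs two generators, and expects his description to fail there \cite[Remarks 1.2(b), 3.2(b)]{rap2}. Theorem C bears this out. For $SL_2$, the last assertion of Theorem A is due to Grunewald, Mennicke and Vaserstein \cite{gmv}.

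The main difficulty is that for a general model we have no generators for $G(\zz[t])$, so that even the vanishing of $H^1(G(\zz[t]),\zq)$ is unclear. We follow the strategy of the congruence subgroup problem \cite{bms}. A homomorphism to $\zq$ defines a central extension of an adelic group, and we split this extension using the buildings attached to the Gauss valuations of $\zq(t)$. No vanishing theorem for the cohomology of $G(\zz)$ is needed. One case is left open: in $\zq$-rank one we do not decide for which individual models the conclusion of Theorem B holds.

\section{Relative Completions}\label{prelim}

A {\em lift} of $\rho:\Gamma\ra G(\zq)$ is a homomorphism $\Gamma\ra M(\zq)$ over $\rho$, where $M$ is an algebraic $\zq$-group that is an extension of $G$ by a unipotent group. The relative completion $\G$ is the inverse limit of the groups $M$ over all lifts with Zariski dense image. Every lift extends uniquely to $\G$ \cite{hain}. With the trivial group in place of $G$ we get the Malcev completion $\cP$, which is trivial exactly when $H^1(\Gamma,\zq)=0$.

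Let $R$ be a finitely generated torsion-free commutative ring and put $B=R\otimes\zq$. Let $\varepsilon:B\ra\zq$ be a homomorphism with kernel $\m$, and put $\widehat B=\varprojlim B/\m^k$. The groups
$$\Gamma(N)=G(B)\cap(1+NM_n(R)),\qquad N\ge1,$$
form a basis at $1$ for a group topology on $G(B)$. The word {\em open} refers to this topology.

Let $\g=\Lie G$ and let $\kappa$ be the trace form of the embedding $G\subset SL_n$. For a commutative $\zq$-algebra $A$, Kassel's theorem \cite{kassel} says that the universal central extension of $\g\otimes A$ is
$$\tilde\g_A=(\g\otimes A)\oplus\Omega^1_A/dA,\qquad [X\otimes a,Y\otimes b]=[X,Y]\otimes ab+\kappa(X,Y)\,a\,db.$$
(The nonsplit case follows from the split one by extension of scalars.) Call $A=B/J$ a {\em local quotient} if $\m^k\subset J\subset\m$ for some $k$. Then $G(A)$ is an algebraic $\zq$-group, and
$$\widetilde G(A)=G\ltimes\exp\bigl((\g\otimes\m A)\oplus\Omega^1_A/dA\bigr)$$
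is a perfect central extension of it with Lie algebra $\tilde\g_A$. In the limit we obtain the universal central extension
\begin{equation}\label{uce}
0\lra\Omega\lra\widetilde G(\widehat B)\lra G(\widehat B)\lra1,\qquad \Omega=\varprojlim\Omega^1_A/dA.
\end{equation}
If $\widehat B=\zq[[T]]$, then $\Omega=0$.

We use two standard facts about nilpotent Lie algebras $\n,\n'$ over $\zq$, of any dimension.
\begin{enumerate}
\item[(N1)] If the elements $X_i$ generate $\n$, then the subgroups $\exp(\zq X_i)$ generate $\exp\n$. Indeed, they generate its abelianization.
\item[(N2)] If a subgroup $D\subset\exp\n$ contains a positive power of every element, then every homomorphism $D\ra\exp\n'$ is induced by a unique Lie homomorphism $\n\ra\n'$ (Malcev).
\end{enumerate}

\section{Elementary Subgroups}\label{elem}

From here through Section \ref{main}, the $\zq$-rank of $G$ is at least $2$. Let $\g=\g_0\oplus\bigoplus_{\alpha\in\Phi}\g_\alpha$ be the decomposition under a maximal $\zq$-split torus. The letter $\fu$ denotes the sum of the positive root spaces for some ordering. Two linearly independent roots are both positive for a suitable ordering.

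\begin{lemma}\label{bracket}
For $\alpha\in\Phi$, the space $\g_\alpha$ is the sum of the $[\g_\beta,\g_\gamma]$ with $\beta+\gamma=\alpha$ and $\beta,\gamma\notin\zq\alpha$. Moreover $\g_0=\sum_\beta[\g_\beta,\g_{-\beta}]$.
\end{lemma}

\begin{proof}
Let $V=\bigoplus_{\beta\notin\zq\alpha}\g_\beta$, which is nonzero. The remaining weight spaces normalize $V$, so $V+[V,V]$ is an ideal and hence equals $\g$. Now compare weights.
\end{proof}

Let $C$ be a commutative $\zq$-algebra. An element $X$ of some $\g_\alpha\otimes C$ is a {\em root vector}, and $\exp X$ is a {\em root element}. For an ideal $I\subset C$, let $E(I)$ be the group generated by the $\exp X$ with $X\in\g_\alpha\otimes I$, $\alpha\in\Phi$. By (N1) it contains every $\exp(\fu\otimes I)$. By Lemma \ref{bracket}, $E(C)$ is perfect. Petrov and Stavrova \cite[Thm.~1]{ps} proved that $E(C)$ is normal in $G(C)$, and that it contains the $C$-points of the unipotent radical of every strictly proper parabolic subgroup of $G_C$.

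The next two lemmas are versions of the Quillen--Suslin dilation principle; compare \cite{ps}.

\begin{lemma}\label{split}
\begin{enumerate}
\item Suppose that $C=B\oplus I$ with $I$ an ideal. Every element of $E(C)$ that is trivial modulo $I$ is a product of $E(B)$-conjugates of elements of $E(I)$.
\item If $g\in E(C)$ is a root element and $I$ is any ideal, then $gE(I^2)g^{-1}\subset E(I)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $\exp(\fu\otimes C)=\exp(\fu\otimes B)\exp(\fu\otimes I)$. So $E(C)$ is generated by $E(B)$ and $E(I)$, and the claim follows.

(2) Let $\alpha$ be the root of $g$. Let $F$ be generated by the $\exp Y$ with $Y\in\g_\beta\otimes I$ and $\beta\notin\zq\alpha$. For each generator, $g\exp(Y)g^{-1}$ lies in some $\exp(\fu\otimes I)$. Hence $gFg^{-1}\subset E(I)$. Lemma \ref{bracket} and (N1) give $E(I^2)\subset F$.
\end{proof}

\begin{lemma}\label{dilate}
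Let $\Gamma\subset G(B)$ be open, let $g\in G(B)$, and let $X$ be a root vector over $B$. There is an integer $m\ge1$ such that $\exp(mX)\in\Gamma$ and $g\exp(mX)g^{-1}$ is a product of root elements lying in $\Gamma$.
\end{lemma}

\begin{proof}
By normality, $g\exp(sX)g^{-1}$ lies in $E(B[s])$, and it is trivial at $s=0$. Write it as in Lemma \ref{split}(1) and replace $s$ by $s^k$, where $k$ is a large power of $2$. Lemma \ref{split}(2) then shows that $g\exp(s^kX)g^{-1}\in E(sB[s])$. Now specialize $s$ to a sufficiently divisible integer.
\end{proof}

\begin{lemma}\label{germ}
Let $\Gamma\subset G(B)$ be open and let $c:\Gamma\ra\zq$ be a homomorphism.
\begin{enumerate}
\item $c$ vanishes on every element of $\Gamma$ that is conjugate in $G(B)$ to a root element.
\item For each $g\in E(B)$ there is an $N$ such that $c(g\gamma g^{-1})=c(\gamma)$ for all $\gamma\in\Gamma(N)$.
\end{enumerate}
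\end{lemma}

\begin{proof}
(1) By (N2), $c$ induces a Lie homomorphism from each $\fu\otimes B$ to the abelian Lie algebra $\zq$. By Lemma \ref{bracket}, $c$ therefore kills the root elements in $\Gamma$. Apply Lemma \ref{dilate}.

(2) We use the generic element, as in Stepanov \cite{stepanov}. Let $C=B\otimes\zq[G]=B\oplus I$, where $I$ is the ideal of the identity, and let $\xi\in G(C)$ be the tautological point. The commutator $g\xi g^{-1}\xi^{-1}$ lies in $E(C)$ and is trivial modulo $I$. So it is a finite product of $E(B)$-conjugates of root elements that are trivial modulo $I$. Specialize $\xi$ to $\gamma\in\Gamma(N)$. If $N$ is sufficiently divisible, then each factor lands in $\Gamma$, and (1) applies.
\end{proof}

\section{The Completion over a General Ring}\label{ring}

Let $\Gamma$ be any open subgroup of $G(B)$, for instance $G(R)$. We complete it relative to $\varepsilon:\Gamma\ra G(\zq)$. The first step below adapts a familiar argument for Lie algebras graded by a root system \cite{kassel,bm}.

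\begin{prop}\label{lift}
Let $\varphi:\Gamma\ra M(\zq)$ be a lift with dense image. There are a local quotient $A$, a canonical morphism $f:\widetilde G(A)\ra M$ with image $H$, and a unipotent subgroup $P$ centralizing $H$, such that
$$M=HP,\qquad H\cap P=Z:=f(\Omega^1_A/dA),\qquad H/Z=G(A).$$
The first component of the map $\Gamma\ra M/Z=G(A)\times P/Z$ is the natural one.
\end{prop}

\begin{proof}
{\em Step 1: a central extension of $\g\otimes B$.} The preimage of $\exp\fu$ in $M$ is unipotent. By (N2), the formula $\ell(X)=\frac1m\log\varphi(\exp mX)$, with $m$ sufficiently divisible, defines a Lie homomorphism from each $\fu\otimes B$ to $\Lie M$. For a root vector $X$ put $x(X)=(\ell(X),X)$, and let $\fl\subset\Lie M\times(\g\otimes B)$ be the subalgebra generated by these elements. The relation
\begin{equation}\label{rel}
[x(X),x(Y)]=x([X,Y])
\end{equation}
holds when the roots $\alpha,\delta$ of $X,Y$ are linearly independent.

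It holds in fact whenever $\alpha+\delta\ne0$. To see this for $\delta\in\zq\alpha$, use Lemma \ref{bracket} to reduce to $X=[X',X'']$, with roots $\beta,\gamma\notin\zq\alpha$, and expand by the Jacobi identity. The pairs of weights that occur are $(\gamma,\delta)$, $(\beta,\gamma+\delta)$, $(\beta,\delta)$ and $(\gamma,\beta+\delta)$, and each is linearly independent.

Let $\fl_0$ be the span of the $[x(X),x(Y)]$ with $X,Y$ of opposite roots $\pm\alpha$. For every root vector $Y'$ we have
\begin{equation}\label{rel0}
[[x(X),x(Y)],x(Y')]=x([[X,Y],Y']).
\end{equation}
This follows from \eqref{rel} if the root of $Y'$ is not in $\zq\alpha$, and then in general from Lemma \ref{bracket}. Hence $\fl=\fl_0\oplus\bigoplus_\alpha x(\g_\alpha\otimes B)$. The kernel of the surjection $\fl\ra\g\otimes B$ lies in $\fl_0$, and by \eqref{rel0} it is central. As $\fl$ is perfect, it is canonically a quotient of $\tilde\g_B$.

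{\em Step 2: the subgroup $H$.} Let $f:\tilde\g_B\ra\Lie M$ be the resulting map, $\h$ its image, and $\mathfrak z=f(\Omega^1_B/dB)$. Since $\g$ is absolutely simple, $\h/\mathfrak z=\g\otimes A$ for a finite dimensional quotient $A=B/J$. The map $\h\ra\g$ is induced by $\varepsilon$ and has nilpotent kernel, so $A$ is a local quotient.

Since $f(\g\otimes J)$ is central in $\h$, the map $f$ kills $[X\otimes j,Y\otimes b]$ for $j\in J$, $b\in B$. Taking $b=1$ shows that it kills $\g\otimes J$, and then it also kills $J\,dB$. So $f$ factors through $\tilde\g_A$. The image of $\g\otimes1$ is the Lie algebra of a Levi subgroup of $M$, which maps isomorphically to $G$. Thus $f$ integrates to a morphism $\widetilde G(A)\ra M$, and its image $H$ satisfies $H/Z=G(A)$. If $u\in\Gamma$ is a root element, then $\varphi(u)$ lies in $H$ and maps to the image $u_A$ of $u$ in $G(A)$.

{\em Step 3: the rest of $\Gamma$.} Let $\gamma\in\Gamma$ and let $X$ be a root vector. Lemma \ref{dilate} and the last remark show that $\Ad\varphi(\gamma)\ell(X)$ lies in $\h$, and that its class in $\g\otimes A$ is $\Ad(\gamma_A)X_A$. The $\ell(X)$ generate $\h$. Hence $\varphi(\gamma)$ normalizes $H$ and acts on $\h/\mathfrak z$ as $\gamma_A$ does.

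Choose $h\in H(\zq)$ over $\gamma_A$. Then $h^{-1}\varphi(\gamma)$ acts trivially on $\h/\mathfrak z$, and hence on the perfect algebra $\h$. It also maps to $1$ in $G$. So it lies in the centralizer $P$ of $H$ in the unipotent radical of $M$. By density $M=HP$. Finally $H\cap P=Z$, because $\g\otimes A$ has trivial centre.
\end{proof}

Let $e\in H^2(\Gamma,\Omega)$ be the pullback of \eqref{uce}. Call a class in $H^2(\Gamma,\zq)$ {\em unipotent} if it is the pullback of a central extension by $\Ga$ of an algebraic quotient of $\cP$.

\begin{theorem}\label{general}
There is a central extension
$$0\lra\Omega/W\lra\G\lra G(\widehat B)\times\cP\lra1.$$
Here $W$ is the closed subspace of $\Omega$ annihilated by exactly those continuous functionals $\psi$ for which $\psi(e)$ is unipotent. In particular:
\begin{enumerate}
\item If $\widehat B=\zq[[T]]$, then $\G=G(\zq[[T]])\times\cP$.
\item If $H^1(\Gamma,\zq)=0$, then $\G=\widetilde G(\widehat B)/W$, and $W$ is the closed span of the image of $e:H_2(\Gamma,\zz)\ra\Omega$.
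\end{enumerate}
\end{theorem}

\begin{proof}
The maps $f$ of Proposition \ref{lift} are compatible, so they define a morphism $f:\widetilde G(\widehat B)\ra\G$. Let $W$ be its kernel on $\Omega$. Root elements show that $\Gamma$ is dense in each $G(A)$. Since $G(A)$ is perfect, $\Gamma$ is dense in $G(A)\times P_0$ for each algebraic quotient $P_0$ of $\cP$. Hence $\G/f(\Omega)=\varprojlim M/Z=G(\widehat B)\times\cP$.

If $\psi$ kills $W$, it factors through $Z$ for some $M=HP$. The class of $M\ra G(A)\times P/Z$ is the sum of the classes of $H\ra G(A)$ and $P\ra P/Z$, and it vanishes on $\Gamma$. So $\psi(e)$ is unipotent.

Conversely, suppose that $-\psi(e)$ comes from an extension of $P_0$. Then $\Gamma\ra G(A)\times P_0$ lifts to the Baer sum $M_0$ of that extension and $\psi_*\widetilde G(A)$. This gives a morphism $\G\ra M_0$. Since $\widetilde G(\widehat B)$ is perfect, the composite $\widetilde G(\widehat B)\ra\G\ra M_0$ is the tautological map, which equals $\psi$ on $\Omega$. So $\psi$ kills $W$. The two special cases follow at once.
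\end{proof}

\section{Central Extensions at a Prime}\label{local}

In this section and the next, $G$ is simply connected, $\fG$ is smooth, and $R$ is $\zz[t]$ or $\zz[t,t^{-1}]$. For $k=\zq$ or $\zq_p$ we have
$$G(R\otimes k)=E(R\otimes k).$$
Indeed, $G(R\otimes k)/E(R\otimes k)\cong G(k)/E(k)$ by Stavrova \cite{stav1}, and the latter group is trivial by the solution of the Kneser--Tits problem over these fields (see \cite{gille}). In particular $G(B)$ is perfect.

Fix a prime $p$. Let $R_p$ be the $p$-adic completion of $R$, and put $B_p=R_p[1/p]$ and $\bar R=R/pR$. Let $H_p$ be the closure of $G(B)$ in $G(B_p)$. As $B$ is dense in $B_p$, the group $H_p$ contains $E(B_p)$. So it contains $G(R\otimes\zq_p)$, and also $U(B_p)$ for the unipotent radical $U$ of every parabolic $\zq_p$-subgroup.

We always give $\zq$ the discrete topology. Since $H_p$ has a dense perfect subgroup, it has no nonzero continuous homomorphism to $\zq$. A {\em covering} of a topological group is a topological central extension by $\zq$ that splits continuously over an open subgroup. Coverings form a $\zq$-vector space under Baer sum. A group is {\em acyclic} if it has the rational homology of a point.

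\begin{lemma}\label{finite}
Let $L$ be a simply connected semisimple group over $\ff_p$. Then $L(\bar R)$ is acyclic. It is generated by the groups $U(\bar R)$, where $U$ runs over the unipotent radicals of Borel $\ff_p$-subgroups. It acts transitively on the Borel subgroups of $L$ over $\ff_p(t)$.
\end{lemma}

\begin{proof}
By restriction of scalars we may take $L$ absolutely almost simple over a finite field $\ff$. The group $L(\ff)$ is generated by the $U(\ff)$. The group $L(\ff[t])$ acts on the building of $L(\ff((1/t)))$ with finite stabilizers and with a sector as strict fundamental domain, and it is generated by $L(\ff)$ and the $U(\ff[t])$ \cite{soule,margaux}. This gives the first two assertions for $\ff[t]$.

The group $L(\ff[t,t^{-1}])$ is an affine Kac--Moody group. It has an RGD system whose root groups are finite and lie in the groups $U(\ff[t,t^{-1}])$ \cite[\S10]{bkw}. It is therefore generated by these root groups and $L(\ff)$, and it acts with finite stabilizers on the product of the two halves of a Euclidean twin building. By the Birkhoff decomposition \cite[Ch.~6]{ab}, the quotient is $(\mathbb A\times\mathbb A)/W_a$, where $\mathbb A$ is an apartment and $W_a$ is the affine Weyl group. This quotient has the rational homology of $W_a$, and hence of the simplex $\mathbb A/W_a$.

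Finally, let $Q$ be a Borel $\ff$-subgroup. By properness $(L/Q)(\ff(t))=(L/Q)(\ff[t])$. Every $Q$-torsor over $\ff[t]$ is trivial, because $Q$ is an extension of an induced torus by a split unipotent group. This proves transitivity.
\end{proof}

Let $\fM$ be a smooth affine $\zz_p$-model of $G$. Let $L$ be the reductive quotient of the identity component of its special fibre, and $L^{\rm sc}$ the simply connected cover of the derived group of $L$. Put $\Xi=\Hom_{\ff_p}(L,{\mathbb G}_m)$ if $R=\zz[t,t^{-1}]$, and $\Xi=0$ if $R=\zz[t]$.

Let $\Lambda=H_p\cap\fM(R_p)$, and let $\Lambda(k)$ be its congruence subgroup of level $p^k$. Let $\Lambda^0$ be the subgroup of finite index that reduces into the identity component. Evaluation at $t=1$ shows that $\Lambda=\fM(\zz_p)\Lambda^0$. Define
$$\deg:\Lambda^0\lra\Hom(\Xi,\zz),\qquad \deg(g)(\chi)=\ord_t\chi(g\bmod p),$$
and let $\Lambda^1$ be the kernel of this map.

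\begin{lemma}\label{model}
\begin{enumerate}
\item The image of $\Lambda^0$ in $L(\bar R)$ contains the image $L^+$ of $L^{\rm sc}(\bar R)$, and $\deg$ has finite cokernel.
\item $\Lambda^1/\Lambda(k)$ is acyclic for every $k\ge1$. Hence the space of continuous homomorphisms $\Lambda^0\ra\zq$ is $\Xi\otimes\zq$.
\item If $\Lambda=\Lambda^1$, then every covering of $\Lambda$ has a unique continuous splitting.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A cocharacter of $L$ lifts to the special fibre, and then by smoothness to a cocharacter $\mu$ of $\fM$ \cite[Exp.~XI]{sga}. The associated unipotent subgroup scheme $U_\fM(\mu)$ is smooth, and its special fibre maps onto $U_L(\mu)$ with split unipotent kernel \cite[\S2.1]{cgp}. So $U_\fM(\mu)(R_p)$ maps onto $U_L(\mu)(\bar R)$. It lies in $H_p$, because the generic fibre of $U_\fM(\mu)$ is the unipotent radical of a parabolic subgroup. Lemma \ref{finite} now gives the first claim. In the Laurent case, the elements $\mu(t)\in\Lambda^0$ give the second.

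(2) The kernel of $\Lambda^1/\Lambda(k)\ra L(\bar R)$ is a solvable torsion group. The image contains $L^+$, which is acyclic by Lemma \ref{finite}. The quotient of the image by $L^+$ is again a solvable torsion group. Indeed, its elements have degree zero and so map to constants in the torus $L/L^{\rm der}$, while $L^{\rm der}(\bar R)/L^+$ embeds in $H^1_{\rm fppf}(\bar R,\ker(L^{\rm sc}\ra L^{\rm der}))$. Solvable torsion groups are locally finite, hence acyclic. The Hochschild--Serre spectral sequence finishes the proof.

(3) Choose a continuous splitting over some $\Lambda(k)$. It is unique, because every $\Lambda(k)/\Lambda(k')$ is torsion. So its image is normal, and the covering descends to the acyclic group $\Lambda/\Lambda(k)$, where it splits. Uniqueness follows from (2).
\end{proof}

Fix a nontrivial $\zq$-cocharacter $\lambda$ of $G$.

\begin{prop}\label{cover}
If $R=\zz[t]$, then every covering of $H_p$ splits continuously. If $R=\zz[t,t^{-1}]$, then a covering splits continuously provided that the lifts of $\lambda(p)$ and $\lambda(t)$ commute.
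\end{prop}

\begin{proof}
{\em Step 1: an amalgam.} Let $K$ be the completion of $\zq_p(t)$ for the Gauss valuation, and $O$ its valuation ring. Then $p$ is a uniformizer, the residue field is $\ff_p(t)$, and $B_p\cap O=R_p$. Let $S_p$ be a maximal $\zq_p$-split torus and $\Delta$ a chamber of its apartment. It is a simplex of dimension at least $2$. Each face $\sigma$ has a parahoric group scheme $\fM_\sigma$ over $\zz_p$, which is smooth and affine with connected fibres. Define $L_\sigma$, $\Xi_\sigma$ and $\Lambda_\sigma$ as above.

Bruhat--Tits theory \cite{bt} gives the following. The simplex $\Delta$ is a chamber of the building of $G(K)$. The stabilizer of $\sigma$ in $G(K)$ is $\fM_\sigma(O)$. The chambers containing $\sigma$ correspond to the Borel subgroups of $L_\sigma$ over $\ff_p(t)$. Indeed, $G$ is quasi-split over the strict henselization of $\zq_p$, and the constructions of \cite[\S4]{bt} commute with passage to the strict henselization of $K$, an extension of ramification index one. The assertions then follow by \'etale descent \cite[\S5]{bt}, since $L_\sigma$ has the same rank over $\ff_p(t)$ as over $\ff_p$.

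So the stabilizer of $\sigma$ in $H_p$ is $\Lambda_\sigma$. By Lemmas \ref{finite} and \ref{model}(1), it is transitive on the chambers containing $\sigma$. Therefore $H_p$ is transitive on all chambers. It preserves types, so $\Delta$ is a strict fundamental domain. The building is simply connected. Hence $H_p$ is the amalgam of the vertex groups $\Lambda_v$ along the edge groups $\Lambda_{vw}$ \cite[II.12.21]{bh}.

{\em Step 2: the obstruction.} Restriction to $S_p$ embeds $\Xi_\sigma\otimes\zq$ in $X^*(S_p)\otimes\zq$. In the Laurent case the image is the annihilator of the coroots of $L_\sigma$, which an invariant inner product identifies with the direction of $\sigma$. In particular $\Xi_v=0$ for each vertex $v$.

By Lemma \ref{model}(3), a covering of $H_p$ has a unique continuous splitting $s_v$ over each $\Lambda_v$. On $\Lambda_{vw}$, the difference $s_v-s_w$ is given by an element $\chi_{vw}\in\Xi_{vw}\otimes\zq$, which depends linearly on the covering. If all $\chi_{vw}$ vanish, the $s_v$ glue to a continuous splitting over $H_p$. This settles the case $R=\zz[t]$.

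In the Laurent case, evaluating on the elements $\mu(t)$, for cocharacters $\mu$ of $S_p$, gives $\chi_{uv}+\chi_{vw}+\chi_{wu}=0$ for each triangle $uvw$. The three terms lie on three distinct lines, so if one vanishes then all do. Thus a single $\chi_{vw}$ detects whether the covering splits, and the space of coverings has dimension at most one. The commutator of the lifts of $\lambda(p)$ and $\lambda(t)$ is a linear functional on this space. It remains to show that this functional is nonzero.

{\em Step 3: the tame symbol.} Push out the universal central extension of $SL(K)$ along
$$K_2(K)\stackrel{\partial}{\lra}\ff_p(t)^\times\stackrel{\ord_t}{\lra}\zz\subset\zq,$$
where $\partial$ is the tame symbol, and restrict to $SL_n(K)$. The result splits over $SL_n(O)$, because $\partial$ kills $K_2(O)$. Any conjugate of this splitting agrees with it near $1$. For we have $n\ge3$, so the commutator subgroup of the congruence subgroup of level $p^k$ contains the one of level $p^{2k}$. We thus obtain a covering of $SL_n(K)$, and hence of $H_p$.

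If $m_1,\dots,m_n$ are the weights of $\lambda$, then the commutator of the lifts of $\lambda(p)$ and $\lambda(t)$ is the image of $\prod_i\{p^{m_i},t^{m_i}\}$ \cite[\S8]{milnor}. This image is $\pm\sum m_i^2\ne0$.
\end{proof}

\section{The Malcev Completion of $G(R)$}\label{malcev}

Put $\Lambda_p=H_p\cap\fG(R_p)$, and let $\bH$ be the restricted product of the $H_p$ with respect to the $\Lambda_p$. It is complete, and it induces on $G(B)$ the topology of Section \ref{prelim}.

The subgroup $G(B)$ is dense in $\bH$. To see this, let $X$ be a root vector, and let integers $m$ tend to $1$ in $\zz_p$ and to $0$ in $\prod_{q\ne p}\zz_q$. Then $\exp(mX)$ tends to the element that is $\exp X$ at $p$ and $1$ elsewhere. Since $G(B)=E(B)$, the closure of $G(B)$ contains each $H_p$, and so it is all of $\bH$.

\begin{prop}\label{cts}
Every homomorphism $c:\Gamma(N_0)\ra\zq$ vanishes on some $\Gamma(N)$.
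\end{prop}

\begin{proof}
By Lemma \ref{germ}(2), the graphs of $c$ over the groups $\Gamma(N)$, $N_0\mid N$, form a basis at the identity for a group topology on $G(B)\times\zq$. The projection to $G(B)$ is a local isomorphism with discrete central kernel $\zq$. Completing for the two-sided uniformity, we get a covering $\widetilde\bH$ of $\bH$. It has an abstract splitting $\tau(g)=(g,0)$ over $G(B)$. It also has a continuous splitting $s_0$ over the closure of $\Gamma(N_0)$, which is open, and $s_0-\tau=c$ on $\Gamma(N_0)$.

For commuting $x,y\in\bH$, let $\langle x,y\rangle\in\zq$ be the commutator of their lifts. It is additive and continuous in each variable. As $H_p$ has no nonzero continuous homomorphism to $\zq$,
\begin{equation}\label{orth}
\langle x,y\rangle=0\quad\text{if $x\in H_p$ and $y$ has trivial $p$-component.}
\end{equation}

We claim that $\widetilde\bH$ splits continuously over each $H_p$. For $R=\zz[t]$ this is Proposition \ref{cover}. In the Laurent case, write $\lambda(p)=xy$, where $x$ is the $p$-component. Then $y$ lies in the compact group $\prod_{q\ne p}\lambda(\zz_q^\times)$, which centralizes $\lambda(t)$. A continuous homomorphism from a compact group to $\zq$ is zero, so $\langle y,\lambda(t)\rangle=0$. The splitting $\tau$ shows that $\langle\lambda(p),\lambda(t)\rangle=0$. Hence $\langle x,\lambda(t)\rangle=0$. By \eqref{orth} we may replace $\lambda(t)$ here by its $p$-component, and Proposition \ref{cover} gives the claim.

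Let $s_p$ be the splitting over $H_p$. If $p\nmid N_0$ is a prime of good reduction, then $s_p=s_0$ on $\Lambda_p$ by Lemma \ref{model}. By \eqref{orth}, for each large finite set $\Sigma$ of primes, the $s_p$ with $p\in\Sigma$ and $s_0$ define a continuous splitting over $\prod_{p\in\Sigma}H_p\times\prod_{p\notin\Sigma}\Lambda_p$. These splittings are compatible, so they define a continuous splitting $s$ over $\bH$.

Since $G(B)$ is perfect, $s=\tau$ on $G(B)$. Since $s$ and $s_0$ are continuous, they agree near $1$. Therefore $c$ vanishes near $1$.
\end{proof}

\begin{theorem}\label{malthm}
The Malcev completion of $G(\zz[t])$ is trivial. The Malcev completion of $G(\zz[t,t^{-1}])$ is $\Ga^r$.
\end{theorem}

\begin{proof}
Let $\varphi$ be a homomorphism from $G(R)$ to a unipotent group $P$. Induction on $\dim P$, using Proposition \ref{cts}, shows that $\varphi$ kills some $\Gamma(N)$. By density, $\varphi$ extends to $\prod_{p\mid N}\Lambda_p$ and kills an open subgroup there.

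By Lemma \ref{model}(2), $\varphi$ kills each $\Lambda_p^1$. Its image is then virtually abelian, and hence abelian because $P$ is unipotent. So $\cP$ is abelian, and $H^1(G(R),\zq)$ is the sum over $p$ of the spaces of continuous homomorphisms $\Lambda_p\ra\zq$.

By Lemma \ref{model}(2), these spaces vanish for $R=\zz[t]$. In the Laurent case the space at $p$ consists of the $\Lambda_p$-invariants in $\Xi_p\otimes\zq$. Since $\Lambda_p=\fG(\zz_p)\Lambda_p^0$ and $\fG(\zz_p)\ra\fG(\ff_p)$ is onto, these are the $\fG(\ff_p)$-invariants.
\end{proof}

\section{The Relative Completion of $G(R)$}\label{main}

We can now prove Theorems A, B and C when the $\zq$-rank is at least $2$.

\begin{proof}[Proof of Theorems A and B in rank at least $2$]
For simply connected $G$, combine Theorem \ref{general}(1) with Theorem \ref{malthm}. Section \ref{ring} did not use simple connectivity. So it remains to show that $H^1(\Gamma,\zq)=0$ for $\Gamma=G(\zz[t])$ and arbitrary $G$.

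Let $\pi:G'\ra G$ be the simply connected cover, and put $\Gamma'=\pi^{-1}(\Gamma)\subset G'(\zq[t])$. Choose a faithful representation of $G'$ and a lattice $V_0$ in it. A fixed nonzero multiple of each matrix coefficient is integral over $\zz[\fG]$, and $\zz[t]$ is normal. So the elements of $\Gamma'$ have bounded denominators, and the coefficients of the polynomials $\gamma v$, for $\gamma\in\Gamma'$ and $v\in V_0$, span a lattice $V_1$.

If $\gamma=\sum\gamma_it^i$ and $\delta=\sum\delta_jt^j$ lie in $\Gamma'$, then for large $k$ the vectors $\gamma_i\delta_jv$ are coefficients of $\gamma(t^k)\delta(t)v$. Hence $\Gamma'$ preserves $V_1[t]$. This means that $\Gamma'=G'(\zz[t])$ for the embedding given by $\zz^n\oplus V_1$. Thus $H^1(\Gamma',\zq)=0$.

A morphism $\mathbb A^1\ra G$ taking $0$ to $1$ lifts to $G'$. So $\pi(\Gamma')$ contains the kernel of $\Gamma\ra G(\zz)$. It also contains the arithmetic group $\pi(G'(\zz))$, which has finite index in $G(\zz)$. Therefore $\pi(\Gamma')$ has finite index in $\Gamma$, and $H^1(\Gamma,\zq)=0$.
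\end{proof}

\begin{proof}[Proof of Theorem C]
Let $R=\zz[t_1,\dots,t_d]$. By \cite{stav2}, $G(R)$ is generated by the root elements it contains. So $H^1(G(R),\zq)=0$ by Lemma \ref{germ}(1). By Theorem \ref{general}(2), it suffices to show that $e$ vanishes on $H_2(G(R),\zz)$.

We normalized \eqref{uce} by the trace form, so it is the restriction of the corresponding extension for $SL_m$, for every $m\ge n$. Hence $e$ factors through $H_2(SL(B),\zz)=K_2(B)$. By homotopy invariance, $K_2(B)=K_2(\zq)=H_2(SL(\zq),\zz)$. The extension splits over $SL(\zq)$ by construction, so $e$ vanishes.
\end{proof}

\section{The Case of Rank at Most One}\label{rankone}

Suppose first that $G$ is anisotropic. Then the building of $G(\zq((1/t)))$ is a point, so $G(\zq((1/t)))=G(\zq[[1/t]])$ and $G(\zq[t])=G(\zq)$. Thus $G(\zz[t])$ is not dense in $G(\zq[[T]])$, and the latter is not its completion.

Now let the $\zq$-rank be $1$. A homomorphism $\Gamma\ra\zq$ extends to a morphism $\G\ra\Ga$, while $G(\zq[[T]])$ is perfect. So to complete the proofs of Theorems A and B, it suffices to produce nonzero homomorphisms.

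We use the following construction. Let $\Gamma$ act on a tree, preserving the two classes of vertices. Let $a$ and $b$ be $\Gamma$-invariant integer functions on the first and second class. For a path $v_0,w_1,v_1,\dots,w_k,v_k$ with the $v_i$ in the first class, form the sum
\begin{equation}\label{sum}
\sum_{i=1}^k b(w_i)\bigl(a(v_i)-a(v_{i-1})\bigr).
\end{equation}
This is the sum of an antisymmetric function of oriented edges, so it depends only on the endpoints. Taking $v_k=\gamma v_0$ therefore defines a homomorphism $c:\Gamma\ra\zz$.

Let $\beta$ be the longest positive root, and fix nonzero $X\in\g_\beta$ and $Y\in\g_{-\beta}$.

\begin{prop}
The space $H^1(G(\zz[t]),\zq)$ is infinite dimensional.
\end{prop}

\begin{proof}
Let $P$ and $P^-$ be the standard opposite minimal parabolic subgroups. Margaux's description of the fundamental domain and its stabilizers \cite[\S2]{margaux} gives
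$$G(\zq[t])=G(\zq)*_{P(\zq)}P(\zq[t]).$$
He assumes that $G$ is simply connected. But the decomposition amounts to saying that the kernel of $t\mapsto0$ is the free product of the groups $\exp(\n\otimes t\zq[t])$, with $\n$ running over the nilradicals of the minimal parabolic $\zq$-subalgebras, and this kernel is unchanged by isogeny. We use the associated tree, with the cosets of $G(\zq)$ as the first class.

Let $p\neq q$ be large primes. Put $a(gG(\zq))=1$ if $g(t)g(0)^{-1}$ is $p$-integral, and $a(gG(\zq))=0$ otherwise. Let $v$ span the line $\bigwedge^{\dim\fu}\fu$ in $\bigwedge^{\dim\fu}\g$, whose stabilizer is $P$, and fix a rational basis of this representation. Put $b(gP(\zq[t]))=1$ if the coordinates of some rational multiple of $gv$ generate the unit ideal of $\zz_{(q)}[t]$, and $b(gP(\zq[t]))=0$ otherwise. Both functions are invariant under $G(\zz[t])$. Let $c_p$ be the resulting homomorphism.

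Choose $N\ge1$, independent of $p$ and $q$, so that $\exp(NsX)$ and $\exp(NsY)$ lie in $SL_n(\zz[s])$. Put
$$x=\exp(Nq^{2n}tX/p),\qquad y=\exp(Np^{2n}tY/q),\qquad\gamma_p=xyx^{-1}y^{-1}.$$
Then $x$ is integral away from $p$, and $y$ is integral away from $q$. Moreover $xyx^{-1}$ is $p$-integral and $yx^{-1}y^{-1}$ is $q$-integral. So $\gamma_p\in G(\zz[t])$.

There is a path whose vertices $v_0,\dots,v_4$ are the cosets of $1,x,xy,xyx^{-1},\gamma_p$. In it, $w_1=P(\zq[t])$ and $w_3=xyP(\zq[t])$, while $w_2$ and $w_4$ are translates of the vertex fixed by $P^-(\zq[t])$. The values of $a$ along the path are $1,0,0,1,1$, and $b(w_1)=1$.

Let $m\ge1$ be maximal with $Y^mv\ne0$. The vector $q^myv$ is $q$-integral, and modulo $q$ it is a nonzero multiple of $t^mY^mv$, which vanishes at $t=0$. As $x$ is $q$-integral, it follows that $b(w_3)=0$. So \eqref{sum} gives $c_p(\gamma_p)=-1$.

Keep $q$ fixed. For $p'\ne p$, the path belonging to $\gamma_{p'}$ is $p$-integral throughout, so $c_p(\gamma_{p'})=0$. Hence the $c_p$ are linearly independent.
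\end{proof}

This completes the proof of Theorem A. The next result completes that of Theorem B.

\begin{prop}
Let $G$ be simply connected and let $R=\zz[t,t^{-1}]$. There is a smooth model $\fG'$ of $G$ with $r=0$ and $H^1(\fG'(R),\zq)\ne0$.
\end{prop}

\begin{proof}
Let $\fG$ be smooth, let $N$ be the product of its primes of bad reduction, and let $p\ne q$ be large primes. Then $\Gamma(Npq)=\fG'(R)$, where $\fG'$ is the dilatation of $\fG$ along the identity at the primes dividing $Npq$ \cite[\S3.2]{blr}. This model is smooth, and its fibres at those primes are vector groups. So $r=0$.

We use the Bruhat--Tits tree of $G(\zq((t)))$. Let $v$ be the vertex with stabilizer $G(\zq[[t]])$, and let $w$ be its neighbour in the standard apartment that is fixed by $\exp(t^{-1}Y)$. Take a cocharacter $\lambda$ of the split torus with $m=\langle\beta,\lambda\rangle>0$. An element $h$ fixes $w$ exactly when $\lambda(t^{1/m})^{-1}h\lambda(t^{1/m})$ has no pole at $t=0$.

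For a sufficiently divisible integer $N'$, independent of $p$ and $q$, we have
$$x=\exp(N'pX)\in\Gamma(Np),\qquad y=\exp(N'qt^{-1}Y)\in\Gamma(Nq).$$
Here $x$ fixes $v$ and $y$ fixes $w$. The commutator $\gamma=yxy^{-1}x^{-1}$ lies in $\Gamma(Npq)$.

Let $a$ and $b$ be the indicator functions of the orbits $\Gamma(Np)v$ and $\Gamma(Nq)w$. The reduction of $y$ modulo $p$ has a pole, so $a(yv)=0$. The component of the matrix $x$ of $\lambda$-weight $m$ is a constant that is nonzero modulo $q$, whereas this component is divisible by $t$ for any element fixing $w$. So $b(yxw)=b(xw)=0$. Along the path $v,w,yv,yxw,\gamma v$, the sum \eqref{sum} is therefore $-1$.
\end{proof}

\end{document}
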